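\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\DS}{\Delta_{\mathcal S}}
\newcommand{\mS}{\tilde\mu_{\mathcal S}}
\newcommand{\gam}{\tilde\gamma}

\title{Exact Merging Rates of Opinions for \\ Normalized Completely Random Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

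\begin{document}
\maketitle

\begin{abstract}
We study how fast the posteriors of two normalized completely random measures merge in the Wasserstein over bounded Lipschitz distance, for arbitrary data. For a generalized gamma prior against a gamma prior, Catalano and Lavenant proved the upper bound $\max(n^{-1/(1+\sigma)},k/n)$, where $k$ counts the distinct values among $n$ observations. We replace this bound by an asymptotic formula with explicit constants. It follows from a general result: for a wide class of L\'evy densities, the distance between the posteriors equals the distance between the predictive distributions, up to an explicit remainder. In the generalized gamma case the two distances have the same order for all large data sets in dimension $d\ge3$, and this fails for $d=1,2$. We also prove that all self-decomposable priors merge when $k\log k=o(n)$, that this condition is sharp, and that the distance between two Dirichlet posteriors can grow before it vanishes.
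\end{abstract}

\section{Introduction}

Two statisticians who hold different priors and see the same data reach different posteriors, and one would like to know how quickly the difference fades. \citet{CL} set up this problem for the nonparametric model
\begin{equation}\label{eq:model}
X_1,\dots,X_n\mid\tilde\mu\ \overset{\rm iid}{\sim}\ \tilde\mu/\tilde\mu(\X),
\end{equation}
where $\tilde\mu$ is a completely random measure (CRM) on a Polish space $\X$ \citep{RLP}. They treat the data as an arbitrary deterministic sequence, and they compare posteriors through the Wasserstein distance $\W_{\rm BL}$ built on the bounded Lipschitz metric.

Their main asymptotic result, Theorem~19, concerns a generalized gamma CRM with discount $\sigma$ and a gamma CRM with the same remaining parameters. Suppose that the data take $k\ll n$ distinct values. They find the order of an auxiliary distance $\W_{\rm AD}$ between the posterior L\'evy intensities, which dominates $\W_{\rm BL}$, and deduce that
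\begin{equation}\label{eq:CL}
\W_{\rm BL}\lesssim\max\big(n^{-1/(1+\sigma)},\,k/n\big).
\end{equation}
This leaves three questions. The last two are raised explicitly in their paper.
\begin{itemize}
\item[a.] What is the true size of $\W_{\rm BL}$ in \eqref{eq:CL}?
\item[b.] Do priors with other L\'evy intensities merge, and at what rate?
\item[c.] Can $\W_{\rm BL}$ increase with the sample size?
\end{itemize}

Our main result, Theorem~\ref{th:main}, says that for a wide class of L\'evy densities the posterior is close to a Dirichlet process centred at its own predictive distribution. The distance between two posteriors then reduces to the distance between their predictives, which is a transport problem on $\X$. For Question~a.\ this gives, on any Polish space and for any data,
\begin{equation}\label{eq:intro}
\W_{\rm BL}=\frac1n\,\mathrm{BL}\big((\sigma k+\ell)P_0,\ \sigma kP_k^*+\ell P_n\big)+o\Big(\max\big(n^{-1/(1+\sigma)},k/n\big)\Big).
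\end{equation}
Here $P_0$ is the base probability, $P_n$ and $P_k^*$ are the empirical measures of the data and of their distinct values, $\alpha$ is the total base measure, and $\ell$ solves $\sigma k+\ell=\alpha(n/\ell)^\sigma$.

The formula shows when \eqref{eq:CL} is attained and when it is not. For the Pitman--Yor data simulated by \citet{CL}, the bound \eqref{eq:CL} is $n^{-0.1}$, while the true rate, averaged over the locations of the data, is $n^{-0.55}$. It is natural to ask whether the first term of \eqref{eq:intro} gives the order of $\W_{\rm BL}$ for every large data set. For $P_0$ uniform on $[0,1]^d$ we prove that it does if and only if $d\ge3$.

For Question~b.\ we show that the worst-case rate, for given cluster sizes, is the posterior probability of observing a new value. This holds for every self-decomposable prior. Under a regularity condition we compute this probability up to constants. The exponent $1/(1+\sigma)$ turns out to reflect the exponential tail of the L\'evy density, and other tails give other exponents. Moreover $k\ll n$ does not ensure merging in general: the right condition is $k\log k\ll n$. The answer to Question~c.\ is yes.

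\medskip
{\bfseries Relation to previous work.}

\noindent\emph{Merging of opinions.} The subject goes back to \citet{BD} and \citet{DF}, where the data are drawn from one of the two models. The closest work is \citet{CL}, whose framework we adopt and whose numbering we quote from the arXiv version. We know of no matching lower bound for \eqref{eq:CL}, and of no rate in this framework beyond the generalized gamma family. We do not use $\W_{\rm AD}$, which requires the posterior jumps to be infinitely divisible.

\noindent\emph{Frequentist asymptotics.} For i.i.d.\ data, \citet{James08} and \citet{FV} prove Bernstein--von Mises theorems for the Pitman--Yor process. \citet{ZH} do so for the normalized generalized gamma process, and prove consistency for more general normalized CRMs. The term $\sigma k(P_0-P_k^*)/n$ behind \eqref{eq:intro} is the centring bias found by \citet{FV} and \citet{ZH}. These are limit theorems for each posterior separately, whereas our bounds are non-asymptotic and hold for all data. Predictive weights of Gibbs-type priors are approximated in \citet{AF}.

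\noindent\emph{The latent variable.} We rely on the posterior representation of \citet{JLP}, which involves a latent variable $U$. For the generalized gamma prior, \citet{FT} noted that $\log U$ has a log-concave density, and \citet{CL} applied Laplace's method to $(1+U)^\sigma$. The monotonicity of the functions $D_j$ below appears as a hypothesis in \citet{ZH}.

\noindent\emph{Transport estimates.} The distance between Dirichlet processes of equal concentration is due to \citet{Nguyen}; see also \citet{CL24}. We compare posterior jumps with gamma variables by the Stein argument of \citet{LRS}. The dyadic estimate we use is standard \citep{Dudley,FG}.

\medskip
{\bfseries Structure of the paper.} Section~\ref{sec:setup} introduces the posteriors and the distances. Section~\ref{sec:general} treats general L\'evy intensities, and Section~\ref{sec:exact} contains the main theorem. Section~\ref{sec:models} specializes it to Dirichlet and generalized gamma priors. The proofs are collected in the Supplementary Material at the end.

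\medskip
{\bfseries Notations.} Random measures carry a tilde, and $G_a$ is a gamma variable with shape $a$ and scale $1$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend on the priors, and never on $n$ or on the data.

\section{Posterior random measures and their distance}\label{sec:setup}

\subsection{Distances between random measures}

For a finite signed measure $\mu$ on $\X$, let $|\mu|$ be its total variation norm and let
\[
\|\mu\|=\sup\Big\{\int f\,\dd\mu:\ |f|\le1,\ f\text{ is $1$-Lipschitz}\Big\}\le|\mu|.
\]
Thus $\mathrm{BL}(\mu,\mu')=\|\mu-\mu'\|$. We write $\W(\tilde\mu,\tilde\mu')$ for the distance $\W_{\rm BL}$ between the laws of two random measures, that is, the infimum of $\E\|\tilde\mu-\tilde\mu'\|$ over all couplings. By Jensen's inequality it is at least $\|\E\tilde\mu-\E\tilde\mu'\|$.

For a finite measure $\beta$, let $\gam_\beta$ be the CRM with L\'evy intensity $s^{-1}e^{-s}\dd s\,\dd\beta(x)$. Its total mass has the law of $G_{|\beta|}$ and is independent of its normalization, the Dirichlet process $\DP(\beta)$.

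\subsection{Posterior random measures}

Throughout, a prior is a CRM with L\'evy intensity
\[
s^{-1}h(s)\,\dd s\,\dd P_0(x),
\]
where $P_0$ is a non-atomic probability and $h\ge0$ satisfies $\int\min(1,s^{-1})h(s)\,\dd s<\infty$ and $\int s^{-1}h(s)\,\dd s=\infty$. Its Laplace exponent is $\psi(u)=\int(1-e^{-us})s^{-1}h(s)\,\dd s$. The data $x_1,\dots,x_n$, with $n\ge1$, take distinct values $x_1^*,\dots,x_k^*$ with multiplicities $n_1,\dots,n_k$. We set
\[
P_n=\frac1n\sum_{i=1}^k n_i\delta_{x_i^*},\qquad P_k^*=\frac1k\sum_{i=1}^k\delta_{x_i^*},\qquad H_j(u)=\E\,h(G_j/u).
\]

\begin{theorem}[\citealp{JLP}]\label{th:JLP}
Let $U$ have density proportional to $u^{-1}e^{-\psi(u)}\prod_iH_{n_i}(u)$. Given $U=u$, let $\tilde\mu^*=\tilde\mu_u+\sum_iJ_i\delta_{x_i^*}$ with independent summands, where $\tilde\mu_u$ is a CRM with intensity $s^{-1}e^{-us}h(s)\,\dd s\,\dd P_0(x)$ and $J_i$ has density proportional to $s^{n_i-1}e^{-us}h(s)$. Then the law of $\tilde\mu^*$ is a version of the posterior in model \eqref{eq:model}.
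\end{theorem}

We always use this version. It can be rescaled in three ways:
\[
\tilde p=\frac{\tilde\mu^*}{\tilde\mu^*(\X)},\qquad \mS=\frac{\tilde\mu^*}{\E(\tilde\mu^*(\X)\mid U)},\qquad \tilde\xi=U\tilde\mu^*.
\]
The first is the posterior random probability, the second is the scaled posterior of \citet{CL}, and the third is the one we compute with. For two priors we set
\[
\Delta=\W(\tilde p^1,\tilde p^2),\qquad \DS=\W(\mS^1,\mS^2).
\]
The left-hand side of \eqref{eq:CL} is $\DS$, and we treat both quantities. The predictive distribution is $\hat P=\E\tilde p$, and
\[
m=n\,\hat P\big(\X\setminus\{x_1^*,\dots,x_k^*\}\big)
\]
is $n$ times the probability that the next observation is new. Finally, define
\begin{gather*}
M(u)=H_1(u)=u\psi'(u),\qquad D_j(u)=\frac{uH_j'(u)}{H_j(u)},\qquad D(u)=\sum_iD_{n_i}(u),\\
\beta(u)=M(u)P_0+\sum_i\big(n_i-D_{n_i}(u)\big)\delta_{x_i^*}.
\end{gather*}

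\begin{lemma}\label{le:basic}
Let $Q,Q'$ be probabilities on $\X$.
\begin{enumerate}
\item[(i)] The mass $\tilde\xi(\X)$ has the law of $G_n$ and is independent of $\tilde p$, and $\E(\tilde\xi\mid U)=\beta(U)$. With $b_i=\E D_{n_i}(U)$,
\[
n(\hat P-P_n)=mP_0-\sum_ib_i\delta_{x_i^*},\qquad m=\E M(U)=\E D(U).
\]
\item[(ii)] We have $n\W(\tilde p,\DP(nQ))\le3\,\W(\tilde\xi,\gam_{nQ})$ and
\[
n\W(\mS,\gam_{nQ}/n)\le\W(\tilde\xi,\gam_{nQ})+\E|M(U)-D(U)|.
\]
\item[(iii)] $\W(\DP(nQ),\DP(nQ'))=\W(\gam_{nQ}/n,\gam_{nQ'}/n)=\|Q-Q'\|$.
\item[(iv)] If the second prior is a gamma CRM, then $\Delta\le4\DS+8/n$.
\end{enumerate}
\end{lemma}

The gamma CRM with total base measure $\alpha'$ has $h(s)=\alpha'e^{-s}$. We call it a Dirichlet prior. It satisfies $m\le\alpha'$ and $|\hat P-P_n|\le2\alpha'/n$.

\section{Merging for general L\'evy intensities}\label{sec:general}

We use three conditions, each stronger than the one before.
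\begin{itemize}
\item[(H1)] $h$ is non-increasing. Equivalently, $\tilde\mu(\X)$ is self-decomposable.
\item[(H2)] $h$ is positive and $C^2$. The function $\phi(s)=-sh'(s)/h(s)$ satisfies $0\le s\phi'(s)\le K\phi(s)$ for some $K>0$, and $\sigma:=\phi(0+)<1$.
\item[(H3)] (H2) holds, and $\phi'(s)=O(s^{-1/2})$ as $s\to0$.
\end{itemize}
The function $\phi$ is a discount that depends on the size of the jump. The generalized gamma CRM has $h(s)=\alpha s^{-\sigma}e^{-s}/\Gamma(1-\sigma)$, so $\phi(s)=\sigma+s$ and (H3) holds. The same is true of the gamma CRM, for which $\sigma=0$.

\subsection{Self-decomposable priors}

We compare each posterior with the Bayesian bootstrap $\DP(nP_n)$. Let
\[
\varrho=\int\min\big(1,\mathrm{dist}(x,\{x_1^*,\dots,x_k^*\})\big)\,\dd P_0(x).
\]

\begin{theorem}\label{th:universal}
Under \textup{(H1)}, for every data set,
\[
\varrho\,\frac mn\le\|\hat P-P_n\|\le\W(\tilde p,\DP(nP_n))\le\frac{6m}n,\qquad m\lesssim\psi(n)+k\log(2k).
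\]
For two such priors, $\max(\Delta,\DS)\le6(m_1+m_2)/n$. In particular they merge whenever $k\log k=o(n)$.
\end{theorem}

The number $m$ depends on the data only through the cluster sizes, and $\varrho$ is bounded below when the data lie in a small ball. Hence $m/n$ is the exact worst-case order of the distance to the Bayesian bootstrap. The logarithm in the last condition cannot be removed.

\begin{proposition}\label{pr:log}
For every $P_0$ there are a prior with finite mean satisfying \textup{(H1)}, and data sets with $n\to\infty$ and $k\log k\asymp n$, along which $\Delta$ and $\DS$ between this prior and any Dirichlet prior stay bounded away from zero.
\end{proposition}

\subsection{The probability of a new value}

The next result controls the latent variable for all $n$ at once and gives the order of $m$.

\begin{theorem}\label{th:rate}
Under \textup{(H2)}, $\log U$ has a log-concave density, the equation $M(u)=D(u)$ has a unique root $u_*$, and
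\begin{equation}\label{eq:conc}
\E|\beta(U)-\beta(u_*)|=\E|M(U)-D(U)|\le\sqrt{(1+K)m}.
\end{equation}
Moreover $m\gtrsim1$, $m\ge\sigma k$, and
\begin{equation}\label{eq:rate}
m\asymp M(u_*)\asymp\min_{u\ge1}\Big\{h(1/u)+\sum_{i=1}^k\phi(n_i/u)\Big\}.
\end{equation}
\end{theorem}

\begin{example}[Weibull tails]
Let $h(s)=cs^{-\sigma}\exp(-s^\tau)$ with $\sigma\in(0,1)$ and $\tau>0$. Then $\phi(s)=\sigma+\tau s^\tau$, so (H2) holds, and (H3) holds if $\tau\ge1/2$. By \eqref{eq:rate},
\[
m\asymp k+\Big(\sum_in_i^\tau\Big)^{\sigma/(\sigma+\tau)}.
\]
The case $\tau=1$ gives back the right-hand side of \eqref{eq:CL}. For $\tau\neq1$ the rate is not a function of $n$ and $k$ alone. If the data lie in a fixed finite set, the merging rate with a Dirichlet prior is exactly $n^{-1+\sigma\tau/(\sigma+\tau)}$.
\end{example}

\begin{example}[Polynomial tails]
Let $h(s)=cs^{-\sigma}(1+s)^{-\tau}$ with $\sigma\in(0,1)$ and $\tau\ge0$, which includes the stable CRM. Then (H3) holds and $\phi$ is bounded, so $m\asymp k$.
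\end{example}

\begin{example}[A logarithmic singularity]
Let $h(s)=e^{-s}\log(1+1/s)$. Then $\phi(s)=s+1/\{(1+s)\log(1+1/s)\}$ and (H2) holds with $\sigma=0$. The minimum in \eqref{eq:rate} is attained, up to constants, at $u=ne^{\sqrt k}$, and $m\asymp\sqrt k+\log n$.
\end{example}

\section{Posterior merging and predictive merging}\label{sec:exact}

We now take the locations of the data into account. The remainder in our main theorem is expressed through
\[
\omega(t)=\E\|\gam_{tP_0}-tP_0\|,
\]
which depends on the base probability only.

\begin{lemma}\label{le:omega}
The function $\omega$ is non-decreasing and subadditive. It satisfies $\omega(t)\gtrsim\min(t,\sqrt t)$, and $\omega(t)=o(t)$ as $t\to\infty$. If $\X=\R^d$ and $P_0$ has a finite moment of some order greater than $d$, then for $t\ge1$
\[
\omega(t)\lesssim\begin{cases}\sqrt t&\text{if }d=1,\\ \sqrt t\,\log(2t)&\text{if }d=2,\\ t^{1-1/d}&\text{if }d\ge3.\end{cases}
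\]
\end{lemma}

\begin{theorem}\label{th:main}
Under \textup{(H3)}, for every data set,
\[
\W\big(\tilde p,\DP(n\hat P)\big)+\W\big(\mS,\gam_{n\hat P}/n\big)\lesssim\frac{\omega(m)}n.
\]
Consequently, for two priors satisfying \textup{(H3)}, with possibly different base probabilities,
\begin{equation}\label{eq:main}
0\le\Delta-\|\hat P^1-\hat P^2\|\lesssim\frac{\omega_1(m_1)+\omega_2(m_2)}n,
\end{equation}
and the same upper bound holds for $\big|\DS-\|\hat P^1-\hat P^2\|\big|$.
\end{theorem}

When $m_1+m_2\to\infty$, the remainder is negligible compared with the bound of Theorem~\ref{th:universal}. In dimension at least three it never exceeds the order of the main term, in the following sense.

\begin{corollary}\label{co:d3}
Let $\X=\R^d$ with $d\ge3$. Let the first prior satisfy \textup{(H3)} with $\sigma>0$, and let its base probability have a bounded density and a finite moment of some order greater than $d$. Let the second prior be Dirichlet. Then, for all data sets with $m_1$ larger than a constant,
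\[
\Delta\asymp\DS\asymp\|\hat P^1-\hat P^2\|\gtrsim\frac{m_1}{n\,k^{1/d}}.
\]
\end{corollary}

\section{Merging rate of Dirichlet and generalized gamma models}\label{sec:models}

\subsection{Dirichlet process}

\citet[Section 5.1]{CL} show that $\W_{\rm AD}$ between two Dirichlet posteriors can increase at first, and leave the same question open for $\W_{\rm BL}$. It has a short answer.

\begin{proposition}\label{pr:DP}
Consider two Dirichlet priors with base probability $P_0$ and total base measures $\alpha\in\mathbb N$ and $4\alpha$. Before any observation, $\Delta$ and $\DS$ are at most $4\omega(\alpha)/\alpha$. After $n=2\alpha$ observations they are at least $\frac13\|P_n-P_0\|$. Hence, for every data sequence with $\liminf_n\|P_n-P_0\|>0$, both distances grow between these two times, by a factor that tends to infinity with $\alpha$.
\end{proposition}

\subsection{Normalized generalized gamma process}

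In this subsection the first prior is generalized gamma with parameters $(\alpha,\sigma,P_0)$, where $\sigma\in(0,1)$, and the second is any Dirichlet prior. Let $\ell$ be the unique positive solution of
\[
\sigma k+\ell=\alpha(n/\ell)^\sigma.
\]

\begin{theorem}\label{th:ngg}
For every data set, $\ell\asymp\min(n^{\sigma/(1+\sigma)},nk^{-1/\sigma})$ and $m_1\asymp k+\ell\asymp\max(k,n^{\sigma/(1+\sigma)})$. Moreover
\[
n\Delta=\big\|\sigma k(P_0-P_k^*)+\ell(P_0-P_n)\big\|+O\big(\omega(k+\ell)\big).
\]
In particular, as $n\to\infty$,
\begin{align*}
n^{1/(1+\sigma)}\Delta&=\alpha^{1/(1+\sigma)}\|P_0-P_n\|+o(1)&&\text{if }k\ll n^{\sigma/(1+\sigma)},\\
(n/k)\,\Delta&=\sigma\|P_0-P_k^*\|+o(1)&&\text{if }k\gg n^{\sigma/(1+\sigma)}.
\end{align*}
The same statements hold for $\DS$.
\end{theorem}

This is \eqref{eq:intro}. It contains \eqref{eq:CL}, and it needs neither $k\ll n$ nor common parameters. Since $m_1\to\infty$ uniformly over the data, Corollary~\ref{co:d3} applies to all data sets of large enough size.

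In the two regimes above, the bound \eqref{eq:CL} is attained exactly when $P_n$, respectively $P_k^*$, stays away from $P_0$. Data from a species sampling model with base probability $P_0$ can violate this. For them the distinct values are i.i.d.\ from $P_0$ given the cluster sizes, and we obtain the exact order on the real line.

\begin{corollary}\label{co:well}
Let $\X=\R$ and let both priors have base probability $P_0$, with a finite moment of some order greater than $1$. Fix $n_1,\dots,n_k$ and draw $x_1^*,\dots,x_k^*$ independently from $P_0$. Then, for $n$ large enough,
\[
\E\Delta\asymp\E\DS\asymp\frac{\sqrt k}n+\frac\ell n\Big(\sum_i\frac{n_i^2}{n^2}\Big)^{1/2}.
\]
\end{corollary}

\begin{example}
For a sample from a Pitman--Yor process with discount $\bar\sigma\in(0,1)$ and base probability $P_0$, both $k/n^{\bar\sigma}$ and $\sum_in_i^2/n^2$ have positive limits almost surely \citep{Pitman}. The rate in Corollary~\ref{co:well} is then
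\[
n^{\bar\sigma/2-1}+\min\big(n^{-1/(1+\sigma)},n^{-\bar\sigma/\sigma}\big).
\]
For $\bar\sigma=0.9$, the value used by \citet{CL}, this is $n^{-0.55}$ for every $\sigma$. For an i.i.d.\ sample from $P_0$ the rate is $n^{-1/2}$, although $\W_{\rm AD}$ has a positive limit by their Proposition~20.
\end{example}

Our last result shows that the restriction $d\ge3$ in Corollary~\ref{co:d3} is necessary. It also shows that the remainder in \eqref{eq:main} has the right order when $d=1$.

\begin{proposition}\label{pr:lowdim}
Let both priors have base probability uniform on $[0,1]^d\subset\R^d$, and let the data be the $n=L^d$ points of $\{0,1/L,\dots,(L-1)/L\}^d$. Then $\|\hat P^1-\hat P^2\|\lesssim n^{-1/d}$. However, as $L\to\infty$, both $\Delta$ and $\DS$ are of order $n^{-1/2}$ if $d=1$, and both are $\gg n^{-1/2}$ if $d=2$.
\end{proposition}

\begin{remark}
In dimensions one and two we do not determine the order of $\Delta$ for every data set: when the predictive distance is smaller than the remainder, \eqref{eq:main} only brackets it. We also restrict attention to homogeneous CRMs. Priors with bounded jumps and non-increasing $h$ are covered by Theorem~\ref{th:universal}, but not by Theorems~\ref{th:rate} and~\ref{th:main}.
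\end{remark}

\bigskip
\begin{center}{\Large\bfseries Supplementary Material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{SM\arabic{equation}}
\renewcommand{\theHequation}{SM\arabic{equation}}

\section*{Proofs of Section \ref{sec:setup}}

By Theorem~\ref{th:JLP}, given $U=u$ we have
\begin{equation}\label{sm:xi}
\tilde\xi=\tilde\eta+\sum_iT_i\delta_{x_i^*}
\end{equation}
with independent summands. Here $\tilde\eta$ is a CRM with intensity $t^{-1}e^{-t}h(t/u)\,\dd t\,\dd P_0(x)$, and $T_i$ has density proportional to $t^{n_i-1}e^{-t}h(t/u)$. We will also use that, for measures $\mu,\mu'$ of masses $a,b>0$,
\begin{equation}\label{sm:norm}
b\,\|\mu/a-\mu'/b\|\le|a-b|+\|\mu-\mu'\|\le2\|\mu-\mu'\|.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{le:basic}]
(i) Comparing Laplace functionals, the law of $\tilde\mu_u$ has density $e^{\psi(u)-u\mu(\X)}$ with respect to the prior. Also
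\begin{equation}\label{sm:H}
H_j(u)=\frac{u^j}{\Gamma(j)}\int_0^\infty s^{j-1}e^{-us}h(s)\,\dd s.
\end{equation}
So the joint law of $(U,\tilde\mu^*)$ has the form $u^{n-1}e^{-u\mu(\X)}\,\dd u\,\Lambda(\dd\mu)$ for a measure $\Lambda$ that does not depend on $u$. Hence $U\tilde\mu^*(\X)$ has the law of $G_n$ given $\tilde\mu^*$, and $\E\tilde\xi=n\hat P$.

In \eqref{sm:xi}, the conditional mean of $\tilde\eta$ is $M(u)P_0$. Differentiating \eqref{sm:H} shows that the conditional mean of $T_i$ is $n_i-D_{n_i}(u)$. Thus $n\hat P=\E\beta(U)$. The formulas for $m$ follow because $P_0$ is non-atomic and $\hat P$ has mass one.

(ii) Let $F$ be $1$-Lipschitz on the probabilities, for the norm $\|\cdot\|$. This space has diameter at most $2$, so after adding a constant $|F|\le1$. By \eqref{sm:norm},
\[
|aF(\mu/a)-bF(\mu'/b)|\le3\|\mu-\mu'\|.
\]
Apply this to any coupling of $\tilde\xi$ and $\gam_{nQ}$. Each of them has a mass of mean $n$ that is independent of its normalization, so $n|\E F(\tilde p)-\E F(\DP(nQ))|\le3\E\|\tilde\xi-\gam_{nQ}\|$. Kantorovich duality gives the first bound.

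For the second, $\mS=\tilde\xi/Z$ with $Z=\E(\tilde\xi(\X)\mid U)=n+M(U)-D(U)$. Therefore $\E\|\mS-\tilde\xi/n\|=\E|Z-n|/n$.

(iii) A function that is $1$-Lipschitz for $\min(d_\X,2)$ can be shifted so that it is bounded by $1$. Thus $\|Q-Q'\|$ is the optimal transport cost for $\min(d_\X,2)$. Let $\pi$ be an optimal plan. The two marginals of $\DP(n\pi)$, or of $\gam_{n\pi}/n$, form a coupling with expected cost at most $\|Q-Q'\|$. The reverse inequality is Jensen's.

(iv) The mass of $\mS^2$ has the law of $G_{n+\alpha'}/(n+\alpha')$. By Chebyshev's inequality it is below $1/2$ with probability at most $4/n$. On that event use $\|\tilde p^1-\tilde p^2\|\le2$, and off it use \eqref{sm:norm}.
\end{proof}

\section*{Proofs of Section \ref{sec:general}}

The function $\psi$ is concave and increasing, with $\psi(0)=0$, $\psi(\infty)=\infty$ and $\psi(u)=o(u)$ at infinity. Under (H1) each $H_j$ is non-decreasing, so $D_j\ge0$, and
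\begin{equation}\label{sm:psi}
H_j(u)\le M(u)=u\psi'(u)\le\psi(u)\le\psi(1)\max(1,u).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:universal}]
\emph{First step: a monotone coupling.} Given $U$, the ratio of the densities of $T_i$ and $G_{n_i}$ is non-increasing, so $T_i$ is stochastically smaller than $G_{n_i}$. Quantile coupling gives independent variables $G^{(i)}\ge T_i$, distributed as $G_{n_i}$ whatever the value of $U$. The measure $\sum_iG^{(i)}\delta_{x_i^*}$ has the law of $\gam_{nP_n}$, so
\begin{equation}\label{sm:2m}
\W(\tilde\xi,\gam_{nP_n})\le\E\tilde\eta(\X)+\sum_i\E(G^{(i)}-T_i)=2m.
\end{equation}
Also $\E|M(U)-D(U)|\le2m$. Lemma~\ref{le:basic}(ii) gives $\W(\tilde p,\DP(nP_n))\le6m/n$ and $\W(\mS,\gam_{nP_n}/n)\le4m/n$, and the triangle inequality bounds $\Delta$ and $\DS$. For the lower bound, test $\hat P-P_n$ against the integrand that defines $\varrho$.

\emph{Second step: the bound on $m$.} Let $I(\theta)=\int e^{-\theta\psi(u)}\prod_iH_{n_i}(u)\,\dd u/u$. By \eqref{sm:psi},
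\[
I(1/2)\le\int e^{-\psi/2}\psi^{k-1}\psi'\,\dd u=2^k(k-1)!\le(2k)^k.
\]
Fix $s_0$ with $h(s_0)>0$ and put $u_0=2n/s_0$. For $u\ge u_0$ and $j\le n$, Markov's inequality gives $H_j(u)\ge h(s_0)\PP(G_j\le2n)\ge h(s_0)/2$. Integrating over $[u_0,eu_0]$, we get $I(1)\ge e^{-\psi(eu_0)}(h(s_0)/2)^k$. By Jensen's inequality,
\[
m\le\E\psi(U)\le2\log\frac{I(1/2)}{I(1)}\le2\psi(eu_0)+2k\log\frac{4k}{h(s_0)}.
\]
Finally $\psi(eu_0)\lesssim\psi(n)$ by concavity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:log}]
For integers $k_l\ge e^{10}$, set $j_l=\lfloor\frac1{10}\log k_l\rfloor$ and $c_l=j_lk_l$. Let $k_l$ grow so fast that $\sum_{r<l}c_r\le\log c_l$ and $ec_l^2\sum_{r>l}c_r^{-1}\le1$ for all $l$. Define $h(s)=\sum_rc_r\exp(-c_r^2s)$. This function is decreasing and integrable, and
\[
H_j(u)=\sum_rc_r\Big(\frac u{u+c_r^2}\Big)^j,\qquad\psi(u)=\sum_rc_r\log\Big(1+\frac u{c_r^2}\Big).
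\]
Take $k=k_l$ distinct values, each repeated $j=j_l$ times, so that $n=c_l\asymp k\log k$. For $u\le en^2$, the terms with $r\neq l$ contribute at most $1+\log n$ to $H_j(u)$, and at most $1+\log n\,\log(1+en^2)$ to $\psi(u)$.

Let $u_1=n^2/99$ and let $l$ be large. Since $100^j\le\sqrt n$, we have $1\le H_j(u_1)\le2n\,100^{-j}$. By \eqref{sm:psi},
\[
\int_0^{u_1}e^{-\psi}H_j^k\,\frac{\dd u}u\le H_j(u_1)^{k-1}\int_0^\infty e^{-\psi}\psi'\,\dd u\le(2n\,100^{-j})^k.
\]
On $[n^2,en^2]$ we have $H_j\ge n2^{-j}$ and $\psi\le2n$, so $I(1)\ge e^{-2n}(n2^{-j})^k$. Hence $\PP(U\le u_1)\le(2e^2/50)^n\to0$. As $M(u_1)\ge n/100$, it follows that $m\ge n/200$ for large $l$.

It remains to choose the locations. Take $x_0$ in the support of $P_0$ and $\varepsilon\in(0,1)$ such that the ball of radius $2\varepsilon$ around $x_0$ has mass at most $1/2$. Place the distinct values in the ball of radius $\varepsilon$, which is infinite. Then $\varrho\ge\varepsilon/2$, so $\Delta\ge\varepsilon/400-2\alpha'/n$ by Theorem~\ref{th:universal}. Lemma~\ref{le:basic}(iv) gives the claim for $\DS$.
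\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
Under (H2), $\phi$ is non-decreasing and $\phi(\lambda s)\le\lambda^K\phi(s)$ for $\lambda\ge1$. It is positive everywhere, since otherwise it would vanish identically and $h$ would be constant.

\emph{First step: one jump.} Fix $j\ge1$ and $u>0$. Let $T$ have density $p(t)\propto t^{j-1}e^{-t}h(t/u)$, and put $\Phi=\phi(T/u)$ and $a=\E T=j-D_j(u)$. We have $(tp)'=(j-t-\phi(t/u))p$. Moreover $tp(t)$ vanishes at $0$, because $th(t)\le\int_0^th$, and decays exponentially at infinity. Integration by parts gives
\begin{equation}\label{sm:ibp}
\E[Tg'(T)]=\E[(T+\Phi-j)g(T)]
\end{equation}
for every $C^1$ function $g$ such that $|g(t)|+|tg'(t)|$ is bounded by a polynomial. Taking in turn $g=1$, $g(t)=t$ and $g(t)=\phi(t/u)$, we obtain
\begin{equation}\label{sm:mom}
D_j(u)=\E\Phi,\qquad a=\Var\,T+\Cov(T,\Phi),\qquad\Cov(T,\Phi)+\Var\,\Phi\le KD_j(u).
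\end{equation}
The covariance is non-negative because $\phi$ is non-decreasing. In particular $D_j\ge\sigma$, which gives $m\ge\sigma k$.

The variable $T/u$ belongs to an exponential family with natural parameter $-u$, so $u\,\partial_ua=a-\Var\,T$. With \eqref{sm:mom} and $0<D_1<1$, this yields
\begin{equation}\label{sm:der}
0\le-uD_j'(u)\le KD_j(u),\qquad0<uM'(u)=D_1(u)M(u)\le M(u).
\end{equation}

\emph{Second step: the latent variable.} Write the density of $\log U$ as $e^{-R}$. At $v=\log u$ we have $R'(v)=M(u)-D(u)$, and $0<R''(v)\le M(u)+KD(u)$ by \eqref{sm:der}. So $R$ is strictly convex. As $e^{-R}$ is integrable, $R$ has a unique minimizer $\log u_*$.

Since $R'e^{-R}$ is integrable, it tends to zero along suitable sequences going to $\pm\infty$. Integrating by parts,
\[
\E\big(M(U)-D(U)\big)^2=\int R''e^{-R}\le(1+K)m.
\]
The differences $M(u)-M(u_*)$ and $D_{n_i}(u_*)-D_{n_i}(u)$ all have the same sign, and their sum is $M(u)-D(u)$. Hence $|\beta(u)-\beta(u_*)|=|M(u)-D(u)|$, which proves \eqref{eq:conc}.

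Let $m_*=M(u_*)$. By monotonicity, for every $u$,
\begin{equation}\label{sm:cross}
\min\big(M(u),D(u)\big)\le m_*\le\max\big(M(u),D(u)\big).
\end{equation}
The second inequality gives $m_*\le2m$, and \eqref{eq:conc} gives $m\le m_*+\sqrt{(1+K)m}$. The law of $T$ increases stochastically with $j$, so $D_j\ge D_1$. Thus $m_*\ge\min(M(1),D_1(1))>0$, and $m\asymp m_*\gtrsim1$.

\emph{Third step: the upper bound in \eqref{eq:rate}.} Choose $\sigma'\in(\sigma,1)$ and $s_0\le1$ with $\phi(s_0)\le\sigma'$. For $s,t\le1$,
\[
\log\frac{h(ts)}{h(s)}=\int_{ts}^s\phi(r)\,\frac{\dd r}r\le\sigma'\log\frac1t+\phi(1)\log\frac1{s_0}.
\]
As $h$ is non-increasing, this shows that $M(u)=\int e^{-t}h(t/u)\,\dd t\asymp h(1/u)$ for $u\ge1$. Since $T$ is stochastically smaller than $G_j$,
\[
D_j(u)\le\phi(j/u)\,\E\max(1,G_j/j)^K\lesssim\phi(j/u).
\]
The upper bound now follows from \eqref{sm:cross}.

\emph{Fourth step: the lower bound in \eqref{eq:rate}.} Take $u=\max(1,u_*)$. Then $h(1/u)\lesssim M(u)\lesssim m_*$ and $D(u)\le m_*\le M(u)$. It suffices to show that $\phi(j/u)\lesssim D_j(u)$ for each $j=n_i$.

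Suppose first that $D_j(u)\le j/2$. Then $a\ge j/2$, and $\Var\,T\le a$ by \eqref{sm:mom}. The Paley--Zygmund inequality gives $\PP(T\ge j/4)\ge1/12$, so $D_j(u)\ge4^{-K}\phi(j/u)/12$.

Otherwise $j/2<D_j(u)\le M(u)\le\psi(1)u$ by \eqref{sm:psi}. Then $\phi(j/u)\le\phi(2\psi(1))$, which is a constant, while $D_j(u)>1/2$.
\end{proof}

\section*{Proofs of Section \ref{sec:exact}}

\begin{proof}[Proof of Lemma~\ref{le:omega}]
The measure $\gam_{(s+t)P_0}-(s+t)P_0$ is the sum of two independent centred measures of the same kind. So $\omega$ is non-decreasing by Jensen's inequality, and subadditive by the triangle inequality. In particular
\begin{equation}\label{sm:sub}
\omega(s)\le(1+s/t)\,\omega(t).
\end{equation}
Testing against constants, $\omega(t)\ge\E|G_t-t|=2t^te^{-t}/\Gamma(t)\gtrsim\min(t,\sqrt t)$.

For every Borel set $A$,
\[
\E|\gam_{tP_0}(A)-tP_0(A)|\le\min\big(2tP_0(A),\sqrt{tP_0(A)}\big).
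\]
Given $\varepsilon>0$, choose finitely many disjoint sets, say $L$, of diameter at most $\varepsilon$ and total mass at least $1-\varepsilon$. Replacing a test function by a constant on each of them gives $\omega(t)\le\sqrt{Lt}+4\varepsilon t$. Hence $\omega(t)=o(t)$.

On $\R^d$, let $\mathcal D_l$ be the partition into dyadic cubes of side $2^{-l}$. Approximate a test function by its values at the centres of the cubes and telescope in $l$. This gives
\begin{equation}\label{sm:dyadic}
\|\mu\|\lesssim\sum_{l\ge0}2^{-l}\sum_{A\in\mathcal D_l}|\mu(A)|.
\end{equation}
By the Cauchy--Schwarz inequality and the moment assumption,
\begin{equation}\label{sm:roots}
\sum_{A\in\mathcal D_l}\sqrt{P_0(A)}\le2^{ld/2}\sum_{A\in\mathcal D_0}\sqrt{P_0(A)}\lesssim2^{ld/2}.
\end{equation}
Therefore $\omega(t)\lesssim\sum_l2^{-l}\min(t,2^{ld/2}\sqrt t)$, which gives the three bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
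We have $m\gtrsim1$, so $\sqrt m\lesssim\omega(m)$. By Lemma~\ref{le:basic}(ii) and \eqref{eq:conc}, the first assertion follows from
\begin{equation}\label{sm:goal}
\W(\tilde\xi,\gam_{n\hat P})\lesssim\omega(m).
\end{equation}
The assertions on $\Delta$ and $\DS$ then follow from Lemma~\ref{le:basic}(iii), the triangle inequality and Jensen's inequality.

If $\sigma=0$, then (H3) gives $\phi(s)=O(\sqrt s)$ at zero. Hence $m\le h(0+)<\infty$. By \eqref{sm:2m} and Lemma~\ref{le:basic}(iii), the left-hand side of \eqref{sm:goal} is at most $4m\lesssim\omega(m)$.

From now on $\sigma>0$. Since $\phi\ge\sigma$, (H3) provides a constant $K'$ such that
\begin{equation}\label{sm:H3}
s\phi'(s)\le K'\sqrt s\,\phi(s)\qquad\text{for all }s>0.
\end{equation}
In the first two steps we condition on $U=u$ and compare \eqref{sm:xi} with $\gam_{\beta(u)}$ term by term.

\emph{First step: the unobserved atoms.} The probability density $e^{-t}h(t/u)/M(u)$ is stochastically smaller than $e^{-t}$. So the increasing map $\theta$ that transports the former to the latter satisfies $\theta(t)\ge t$.

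Keep each jump $t$ of $\tilde\eta$ independently with probability $t/\theta(t)$, and enlarge it to $\theta(t)$ if it is kept. The result is a CRM whose jump intensity is the image under $\theta$ of $\theta(t)^{-1}e^{-t}h(t/u)\,\dd t$, namely $M(u)r^{-1}e^{-r}\dd r$. It is therefore a copy of $\gam_{M(u)P_0}$, and its conditional mean given the original jumps is $\tilde\eta$. By Jensen's inequality, $\E\|\tilde\eta-M(u)P_0\|\le\omega(M(u))$. Hence
\begin{equation}\label{sm:step1}
\W(\tilde\eta,\gam_{M(u)P_0})\le2\,\omega(M(u)).
\end{equation}

\emph{Second step: the observed atoms.} Let $T,\Phi,a$ be as in the proof of Theorem~\ref{th:rate}, and let $p_a$ be the density of $G_a$. For a $1$-Lipschitz function $F$ on $(0,\infty)$, put
\[
g_F(t)=\frac1{tp_a(t)}\int_0^t\big(F(r)-\E F(G_a)\big)p_a(r)\,\dd r.
\]
Then $tg_F'+(a-t)g_F=F-\E F(G_a)$. The map $F\mapsto g_F$ is linear, it sends the identity to $-1$, and it sends non-decreasing functions to non-positive ones. Applying this to $\mathrm{id}\pm F$ gives $|g_F|\le1$. By \eqref{sm:ibp},
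\[
\E F(T)-\E F(G_a)=\E\big[(\Phi-\E\Phi)\,g_F(T)\big].
\]
So the $1$-Wasserstein distance between the laws of $T$ and $G_a$ is at most $\E|\Phi-\E\Phi|\le\min(2D_j(u),\sqrt{\Var\,\Phi})$.

To bound the variance we use the inequality of \citet{BL}: if $Y$ has density $e^{-V}$ on $\R$ with $V''>0$, then $\Var\,g(Y)\le\E[g'(Y)^2/V''(Y)]$. For $Y=\log T$ we have $V''(y)=e^y+s\phi'(s)\ge e^y$, where $s=e^y/u$. Take $g(y)=\phi(e^y/u)$ and use \eqref{sm:H3}, then \eqref{sm:mom}, then $D_j\ge\sigma$:
\[
\Var\,\Phi\le\frac{K'^2}u\,\E\Phi^2\le\frac{K'^2}u\big(D_j(u)^2+KD_j(u)\big)\lesssim\frac{D_j(u)^2}u.
\]
Thus $T_i$ can be coupled with a gamma variable of shape $n_i-D_{n_i}(u)$ at an expected cost $\lesssim D_{n_i}(u)\min(1,u^{-1/2})$.

\emph{Third step: averaging over $U$.} By sharing the common part of the two intensities, we see that $\W(\gam_\beta,\gam_{\beta'})\le|\beta-\beta'|$. Combine this with the first two steps, and use the convexity of $\W$ under mixtures:
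\[
\W(\tilde\xi,\gam_{n\hat P})\lesssim\E\,\omega(M(U))+\E\big[D(U)\min(1,U^{-1/2})\big]+\E|\beta(U)-n\hat P|.
\]
The first term is at most $2\omega(m)$ by \eqref{sm:sub}. For the second, \eqref{sm:psi} gives $M(u)\min(1,u^{-1/2})\le\sqrt{\psi(1)M(u)}$, so this term is at most
\[
\E|D(U)-M(U)|+\sqrt{\psi(1)m}\lesssim\sqrt m.
\]
Since $n\hat P=\E\beta(U)$, the third term is at most $2\E|\beta(U)-\beta(u_*)|\lesssim\sqrt m$. This proves \eqref{sm:goal}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:d3}]
As the density is bounded, for some constant $c\in(0,1)$ any $k$ balls of radius $ck^{-1/d}$ have total mass at most $1/2$. So $\varrho\gtrsim k^{-1/d}$. By Theorem~\ref{th:universal}, the bound $m_1\ge\sigma k$ and Lemma~\ref{le:omega},
\[
n\|\hat P^1-P_n\|\gtrsim m_1k^{-1/d}\gtrsim m_1^{1-1/d}\gtrsim\omega_1(m_1).
\]
For large $m_1$ this dominates $n\|\hat P^2-P_n\|$ and $\omega_2(m_2)$, which are bounded. Theorem~\ref{th:main} gives both upper bounds and the lower bound on $\Delta$. Lemma~\ref{le:basic}(iv) gives the lower bound on $\DS$.
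\end{proof}

\section*{Proofs of Section \ref{sec:models}}

\begin{proof}[Proof of Proposition~\ref{pr:DP}]
The scaled prior $\gam_{\alpha P_0}/\alpha$ is at expected distance $\omega(\alpha)/\alpha$ from $P_0$. By \eqref{sm:norm}, its normalization is at expected distance at most $2\omega(\alpha)/\alpha$. Since $\omega(4\alpha)\le4\omega(\alpha)$, the same upper bounds hold for the second prior.

For a Dirichlet prior, both $\tilde p$ and $\mS$ have mean $\hat P$. When $n=2\alpha$ the two predictives are $\frac13P_0+\frac23P_n$ and $\frac23P_0+\frac13P_n$, and Jensen's inequality applies. The last claim follows from $\omega(\alpha)=o(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ngg}]
Both $\ell$ and $\sigma k$ are at most $\alpha(n/\ell)^\sigma$, and one of them is at least half of it. This gives the orders of $\ell$ and $k+\ell$.

For the generalized gamma prior,
\[
M(u)=\alpha(1+u)^\sigma-\alpha(1+u)^{\sigma-1},\qquad D_j(u)=\sigma+\frac{j-\sigma}{1+u}.
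\]
Put $\ell_*=n/(1+u_*)$ and $\varepsilon=\sigma k/(1+u_*)$. Since $\sigma k\le D(u_*)=M(u_*)$, we have $0\le\varepsilon\le\alpha$. The equation $M(u_*)=D(u_*)$ reads
\[
\alpha(n/\ell_*)^\sigma-\alpha(1+u_*)^{\sigma-1}=\sigma k+\ell_*-\varepsilon.
\]
Thus $|\sigma k+\ell_*-\alpha(n/\ell_*)^\sigma|\le\alpha$. The function $x\mapsto x-\alpha(n/x)^\sigma$ has derivative at least $1$, so $|\ell-\ell_*|\le\alpha$. It follows that $M(u_*)=\sigma k+\ell+O(1)$, and hence $m_1\asymp k+\ell$.

Next,
\[
\beta(u_*)-nP_n=(\sigma k-\varepsilon)(P_0-P_k^*)+\ell_*(P_0-P_n).
\]
By \eqref{eq:conc}, we obtain in total variation
\begin{equation}\label{sm:pred}
\big|n(\hat P^1-P_n)-\sigma k(P_0-P_k^*)-\ell(P_0-P_n)\big|\lesssim\sqrt{m_1}.
\end{equation}
The quantities $n|\hat P^2-P_n|$ and $m_2$ are bounded, so Theorem~\ref{th:main} and \eqref{sm:sub} give the expansion of $\Delta$ and $\DS$.

If $k\ll n^{\sigma/(1+\sigma)}$, then $k=o(\ell)$ and $\ell^{1+\sigma}\sim\alpha n^\sigma$. If $k\gg n^{\sigma/(1+\sigma)}$, then $\ell=o(k)$. In both cases $\omega(k+\ell)=o(k+\ell)$, which concludes the proof.
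\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:well}]
By Lemma~\ref{le:basic}(i), $n(\hat P^1-\hat P^2)=\sum_ie_i(P_0-\delta_{x_i^*})$. The coefficients $e_i=b_i^1-b_i^2$ depend only on the cluster sizes. We claim that
\[
n\,\E\|\hat P^1-\hat P^2\|\asymp\|e\|_2,
\]
where $\|\cdot\|_2$ is the Euclidean norm. The upper bound follows from \eqref{sm:dyadic} and \eqref{sm:roots} with $d=1$, because the mass of a set $A$ is centred with variance at most $\|e\|_2^2P_0(A)$.

For the lower bound, fix a test function $f$ with positive variance under $P_0$, and let $Y=\sum_ie_i(\int f\,\dd P_0-f(x_i^*))$. Then $\E Y^2\asymp\|e\|_2^2$ and $\E Y^4\lesssim\|e\|_2^4$. By H\"older's inequality, $\E|Y|\ge(\E Y^2)^{3/2}(\E Y^4)^{-1/2}\gtrsim\|e\|_2$.

Let $w_i=\sigma+\ell n_i/n$. The vectors $b^1$ and $w$ have entries at least $\sigma$ and sums of order $m_1$, so both have Euclidean norm $\gtrsim\sqrt{m_1}$. By \eqref{sm:pred}, $\|b^1-w\|_2\lesssim\sqrt{m_1}$. Hence $\|b^1\|_2\asymp\|w\|_2$. Since $\|b^2\|_2\le\alpha'$ and $m_1\to\infty$, for large $n$
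\[
\|e\|_2\asymp\|w\|_2\asymp\sqrt k+\ell\Big(\sum_i\frac{n_i^2}{n^2}\Big)^{1/2}.
\]
This absorbs the remainder $\omega(m_1)\lesssim\sqrt{m_1}$. We conclude by Theorem~\ref{th:main} and Lemma~\ref{le:basic}(iv).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lowdim}]
Here $k=n$, so both predictives are convex combinations of $P_0$ and $P_n$. Their distance is at most $\|P_0-P_n\|\le\sqrt d/L$. The upper bounds for $d=1$ follow from Theorem~\ref{th:main} and Lemma~\ref{le:omega}. By Lemma~\ref{le:basic}(iv), it remains to bound $\Delta$ from below.

\emph{First step: Gaussian limits.} Given $U$, the measure $\tilde\zeta=(1+U)\tilde\mu^*$ is the sum of a generalized gamma CRM with parameters $(A,\sigma,P_0)$, where $A=\alpha(1+U)^\sigma$, and of independent jumps distributed as $G_{1-\sigma}$ at the data points. We have $|A-M(U)|\le\alpha$ and $M(u_*)=\sigma n+o(n)$. So \eqref{eq:conc} gives $A/n\to\sigma$ in probability, and then $\tilde\zeta(\X)/n\to1$ in probability.

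Let $f$ be a $1$-periodic trigonometric polynomial with mean zero, and let $v=\int f^2\,\dd P_0$. For large $L$ we have $\int f\,\dd P_n=0$ and $\int f^2\,\dd P_n=v$. Given $U$, the variable $\int f\,\dd\tilde\zeta$ is centred and infinitely divisible, with variance $(1-\sigma)(A+n)v$. Its L\'evy measure has third absolute moment $O(A+n)$. Expanding the characteristic function, we find that $\sqrt n\int f\,\dd\tilde p^1$ converges in law to $\mathcal N(0,(1-\sigma^2)v)$. The same computation for the Dirichlet prior gives the limit $\mathcal N(0,v)$. By linearity in $f$, the convergence holds jointly for finitely many $f$.

\emph{Second step: a lower bound.} Let $B$ be Gaussian white noise on the torus $\mathbb T^d$. Let $\mathcal F$ be the set of $1$-Lipschitz trigonometric polynomials with mean zero. Since $d\le2$, they are bounded by $1$.

For a finite symmetric set $\mathcal F_0\subset\mathcal F$ and $c>0$, the map $\mu\mapsto\min(c,\sqrt n\max_{f\in\mathcal F_0}\int f\,\dd\mu)$ is $\sqrt n$-Lipschitz. Use it as a test function for $\Delta$. Let $n\to\infty$, then $c\to\infty$, and then enlarge $\mathcal F_0$. This gives
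\[
\liminf_n\sqrt n\,\Delta\ge\big(1-\sqrt{1-\sigma^2}\big)S,\qquad S=\E\sup_{f\in\mathcal F}B(f).
\]
Clearly $S>0$, which settles the case $d=1$.

\emph{Third step: $S=\infty$ when $d=2$.} This is the Gaussian form of the phenomenon of \citet{AKT}. We prove it through the Poisson equation, in the spirit of \citet{AST}. Let $F_r$ be the Fej\'er kernel of order $r$ on $\mathbb T^2$, and let $B_r$ be $B*F_r$ with its mean removed. Let $S_r$ be the supremum of $\int fB_r$ over $1$-Lipschitz $f$. Convolution with $F_r$ preserves the Lipschitz bound, so $\E S_r\le S$.

By the Hahn--Banach theorem there is a vector field $V\in L^1(\mathbb T^2)$ with $\operatorname{div}V=B_r$ and $\|V\|_{L^1}\le2S_r$. Let $w$ be the mean-zero solution of $\operatorname{div}\nabla w=B_r$. Then $\nabla w$ is obtained from $V$ by second-order Riesz transforms, which are of weak type $(1,1)$ on the torus \citep{CZ}. So for a universal constant $C$ and all $\lambda>0$,
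\[
\lambda\,\mathrm{Leb}\{|\partial_1w|>\lambda\}\le CS_r.
\]
At every point, $\partial_1w$ is a centred Gaussian variable with variance
\[
s_r^2=\sum_{z\in\mathbb Z^2\setminus\{0\}}\hat F_r(z)^2\,\frac{z_1^2}{4\pi^2|z|^4},
\]
which tends to infinity with $r$. Taking $\lambda=s_r$ and then expectations, we get $s_r\,\PP(|\mathcal N(0,1)|>1)\le CS$. Hence $S=\infty$.
\end{proof}

\end{document}
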